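\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\underline{p}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Gradient ascent may eliminate all rationalizable prices in a supermodular duopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online gradient ascent may sustain supra-competitive prices in dominance solvable markets. Given any smooth increasing best-reply functions with a unique equilibrium, we construct a smooth, strictly supermodular Bertrand duopoly with these best replies and the following property. If the firms start from uniform play on any fine price grid and take small steps, then after finitely many periods they only charge prices that are removed by four rounds of strict dominance. The result persists under payoff perturbations and optimistic updates, and asymptotically, with high probability, under noisy feedback.
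\end{abstract}

\section{Introduction}

Learning is usually well behaved under strategic complementarities. In a supermodular game with a unique Nash equilibrium, nothing else survives iterated strict dominance, and every adaptive process converges to this equilibrium (Milgrom and Roberts, 1990). Price competition with differentiated products is a standard application.

Since Calvano et al.\ (2020) observed supra-competitive prices in simulations of Q-learning, this argument has been used to identify pricing algorithms that cannot collude. Iteratively dominated prices are abandoned by mean-based algorithms (Bichler, Durmann and Oberlechner, 2024) and, more generally, by domination-avoiding ones (Nisan and Zerah, 2026). The no-regret property alone is not enough, because Bertrand games may have coarse correlated equilibria with high prices (Nadav and Piliouras, 2010; Nisan and Zerah, 2026). However, this only yields no-regret rules built to play a prescribed equilibrium. It does not tell whether a standard algorithm would find such prices.

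The most basic no-regret algorithm left out by the positive results is online projected gradient ascent (Zinkevich, 2003). It satisfies stronger guarantees than no regret (Ahunbay and Bichler, 2025; Cai et al., 2025). These lead it to equilibrium in homogeneous Bertrand competition with strictly concave profits (Ahunbay and Bichler, 2025), and allow an iterated elimination argument in first-price auctions (Ahunbay, Zheng and Lin, 2026). On the other hand, its continuous-time version may keep a strictly dominated strategy alive in a variant of Rock-Paper-Scissors (Sandholm, Dokumac\i\ and Lahkar, 2008). That game is neither supermodular nor dominance solvable. To our knowledge, it has remained open whether the conclusion of Milgrom and Roberts holds for gradient ascent.

We prove that it does not, even in time average. Starting from uniform play, both firms may permanently abandon the equilibrium price, together with all lower and all nearby prices. This can happen whatever the best-reply functions, in particular if they are linear contractions.

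Section \ref{sec:games} states the result and constructs the games, as perturbations of a game with piecewise constant payoffs. Section \ref{sec:step} shows that gradient ascent cycles in the latter game, and section \ref{sec:near} that the cycle survives the perturbation. Section \ref{sec:noise} treats variants of the algorithm, and section \ref{sec:disc} the scope of the result. One routine estimate is deferred to the appendix.

\medskip
\textbf{Framework and notations.} Two firms with zero costs choose prices in $P=[1,2]$. The rival of firm $k$ is denoted by $\ell$. The profit of firm $k$ is $\pi_k(p,q)$, where $p$ is its own price and $q$ that of its rival. We speak of a \emph{supermodular duopoly with best replies} $\beta_1,\beta_2$ if each $\pi_k$ is $C^\infty$ and:

(a) the demand $\pi_k(p,q)/p$ is positive, strictly decreasing in $p$ and strictly increasing in $q$;

(b) $\partial^2\pi_k/\partial p\,\partial q>0$;

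(c) $\partial\pi_k/\partial p$ has the sign of $\beta_k(q)-p$, so that profits are single-peaked.

At dates $t=0,1,\dots$, firm $k$ uses a mixed strategy $\sigma_k^t$ on the grid $P_n=\{1+i/n: 1\le i\le n\}$. \emph{Gradient ascent} is the rule
\begin{equation}\label{eq:oga}
\sigma_k^{t+1}=\mathrm{Proj}\left(\sigma_k^t+\eta_k^t\,\pi_k(\cdot,\sigma_\ell^t)\right),
\end{equation}
where Proj is the Euclidean projection on the simplex. We call $h_k^t=n\eta_k^t>0$ the \emph{steps}. A number $R\ge1$ is fixed throughout, and we always assume that
\[
1/R\le h_1^t/h_2^t\le R\quad\mbox{and}\quad \sum_t h_1^t=\infty .
\]
The \emph{duration} between dates $s\le t$ is $\sum_{s\le r<t}\min(h_1^r,h_2^r)$.

To compare different grids, we spread the probability of each grid price uniformly over the cell of length $1/n$ to its left. A mixed strategy then becomes a probability density $x$ on $P$, and one update takes the form
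\begin{equation}\label{eq:update}
x'=\Pi(x+hu)=\left(x+h(u-\lambda)\right)^+ .
\end{equation}
Here $u(p)$ is the current payoff of price $p$, the number $\lambda$ is such that $\int x'=1$, and $\Pi$ is the projection in $L^2(P)$ on the convex set of densities. We use (\ref{eq:update}) for arbitrary piecewise constant $x$ and $u$. Adding a constant to $u$ does not change $x'$. We write $\|\cdot\|$ for the $L^2$ norm (of a function or of a pair of functions), $|B|$ for the length of a set $B$, and $x(B)=\int_Bx$. A price is \emph{used} if its density is positive. Integrating $x'\ge x+h(u-\lambda)$, which is an equality where $x'>0$, gives
\begin{equation}\label{eq:lambda}
\frac1{|B|}\int_Bu\ \le\ \lambda\ \le\ \frac1{|B'|}\int_{B'}u
\qquad\mbox{for } B\supseteq\{x>0\},\ B'=\{x'>0\}.
\end{equation}

\section{A family of duopolies with prescribed best replies}\label{sec:games}

\subsection{Main result}

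Let $\beta_1,\beta_2:P\to(1,2)$ be $C^\infty$ functions with positive derivatives, such that the equations $p_k=\beta_k(p_\ell)$ have a unique solution $(p_1^*,p_2^*)$. Let
\[
\bar p_k^{\,0}=2,\qquad \bar p_k^{\,m+1}=\beta_k(\bar p_\ell^{\,m}).
\]
These sequences decrease strictly to $p_k^*$. In a supermodular duopoly with these best replies, $m$ rounds of strict dominance remove all prices above $\bar p_k^{\,m}$. Fix two price floors $\up_1,\up_2$ with
\[
\bar p_k^{\,4}<\up_k<\bar p_k^{\,3}.
\]

\begin{theorem}\label{th:main}
For every $J>1$, there exist a supermodular duopoly with best replies $\beta_1,\beta_2$, an integer $n_0$ and a number $\bar h>0$ with the following property. For every $n\ge n_0$, all steps bounded by $\bar h$, and every initial condition in a neighborhood of uniform play, gradient ascent satisfies:

(i) from some date on, each firm $k$ gives probability zero to all prices $p\le\up_k$;

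(ii) for each firm, there is a price such that the probability of charging more is infinitely often above $9/10$ and infinitely often below $1/10$;

(iii) from some date on, each firm earns at least $J$ times its equilibrium profit $\pi_k(p_k^*,p_\ell^*)$ in every period.
\end{theorem}

If the rival charges at most $q$, then every grid price above $\beta_k(q)+1/n$ is strictly dominated by the next lower one. Hence four rounds of dominance on the grid leave only prices below $\bar p_k^{\,4}+O(1/n)$. For large $n$, point (i) thus says that all rationalizable prices are eliminated, and with them all prices used in correlated equilibrium.

For instance, let $\beta_k(q)=p^*+\varsigma(q-p^*)$ with $1<p^*<2$ and $0<\varsigma<1$. Then $\bar p_k^{\,m}=p^*+\varsigma^m(2-p^*)$. For $\varsigma$ close to $1$, the firms end up using only the very top of the price range, however low $p^*$ is.

The mechanism is visible in the $3\times3$ game in which both players have the payoff matrix
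\begin{equation}\label{eq:small}
\begin{array}{c|ccc}
 & F & G & A\\ \hline
F & -\delta & -\delta & -\delta\\
G & 0&0&0\\
A & 1-f-\kappa & -\kappa & -f-\kappa
\end{array}
\end{equation}
with $0<f<1$, $\kappa=\delta^{2/3}$ and $\delta>0$ small. This game is supermodular for the orders $F<G<A$ for player 1 and $A<G<F$ for player 2. Dominance removes $F$ and then $A$. Suppose, however, that a player leaves $A$. Since $F$ is almost as good as $G$, gradient ascent fills both almost equally, and needs a long time to empty $F$ again. Meanwhile $A$ is the best reply of the rival, who moves to it entirely and thereby loses all record of the difference between his own $F$ and $G$. When he leaves $A$ in turn, the same events occur with the roles exchanged.

Several ingredients have precedents. Better-reply cycles in supermodular games go back to Sela (1992). Strategy $F$ is a ``feeble twin'' of $G$, as in Berger and Hofbauer (2006) and Hofbauer and Sandholm (2011). Sandholm, Dokumac\i\ and Lahkar (2008) observed that projection on the boundary erases the gap between twins. Finally, we use two devices found in Viossat (2008): a cycle is first obtained in a degenerate game, which is then perturbed so as to leave a single equilibrium away from the cycle; and the cycle is shown to survive when mixed strategies are added as new pure strategies.

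\subsection{The step game}

We cut the price interval of each firm into four \emph{blocks}. Three of them play the roles of $F$, $G$ and $A$, and the fourth contains the low prices:
\[
\begin{array}{llll}
L_1=[1,a_1], & F_1=(a_1,a_2], & G_1=(a_2,a_3], & A_1=(a_3,2],\\
L_2=[1,b_1], & A_2=(b_1,b_2], & G_2=(b_2,b_3], & F_2=(b_3,2].
\end{array}
\]
We also need points $a_*$ and $b_*$ in the interiors of $G_1$ and $G_2$, and we let
\[
f_1=(a_*-a_2)/|G_1|,\qquad f_2=(b_3-b_*)/|G_2|.
\]

\begin{lemma}\label{lm:cuts}
These points can be chosen so that $a_1>\up_1$, $b_1>\up_2$, and
\begin{gather}
a_2<\beta_1(b_1),\qquad a_3=\beta_1(b_*),\qquad b_2=\beta_2(a_*),\qquad b_3>\beta_2(2),\label{eq:cuts}\\
f_1>\frac{|F_1|}{|F_1|+|A_1|},\qquad f_2<\frac{|F_2|}{|F_2|+|A_2|}.\label{eq:f}
\end{gather}
\end{lemma}

\begin{proof}
Take successively $b_3$ slightly below $2$, $b_*$ slightly below $b_3$, $a_3=\beta_1(b_*)$, $a_*$ slightly below $a_3$, $b_2=\beta_2(a_*)$, and $b_1$ slightly below $b_2$. Then $b_*$, $a_*$, $b_1$ and $\beta_1(b_1)$ are as close as we wish to $2$, $\bar p_1^{\,1}$, $\bar p_2^{\,2}$ and $\bar p_1^{\,3}$ respectively. We may thus ensure that $b_*>\beta_2(2)>b_2$, that $b_1>\up_2$, and that $\min(a_*,\beta_1(b_1))>\up_1$. Since $f_2\le(b_3-b_*)/(b_3-\beta_2(2))$, taking $b_*$ close enough to $b_3$ also gives $f_2<|F_2|$, hence the second inequality in (\ref{eq:f}).

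Now choose $a_2$ strictly between $\up_1$ and $\min(a_*,\beta_1(b_1))$. This fixes $f_1$. The first inequality in (\ref{eq:f}) holds if $a_1\in(\up_1,a_2)$ is close enough to $a_2$.
\end{proof}

These points are fixed from now on. For small $\delta>0$, let
\[
\kappa=\delta^{2/3},\qquad\theta_k=f_k+\kappa<1 .
\]
Attach to each cut point $a$ two numbers $j_a^-\le0\le j_a^+$:
\[
\begin{array}{c|ccc|ccc}
 a& a_1&a_2&a_3&b_1&b_2&b_3\\ \hline
j_a^- & 0&0&-\theta_2&0&\theta_1-1&-\delta\\
j_a^+ & 1/\delta&\delta&1-\theta_2&1/\delta&\theta_1&0
\end{array}
\]
The \emph{step game} has payoffs
\[
V_k(p,q)=\sum_{a<p}\left(j_a^+\mathbf 1_{\beta_k(q)>a}+j_a^-\mathbf 1_{\beta_k(q)\le a}\right),
\]
where $a$ ranges over the three cut points of firm $k$. This depends on $p$ only through its block $B$, and we also write it $V_k(B,q)$.

Given densities $x_1,x_2$, let $u_k(B)=\int V_k(B,q)x_\ell(q)\,dq$, and define the \emph{signals}
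\[
S_1=x_1([1,a_*]),\qquad S_2=x_2((b_*,2]).
\]
By (\ref{eq:cuts}),
\begin{equation}\label{eq:payoffs}
u_k(A_k)-u_k(G_k)=s_k:=S_\ell-\theta_\ell,\qquad 0\le u_k(G_k)-u_k(F_k)\le\delta,
\end{equation}
and the last difference equals $\delta$ when $L_2$ is unused. In particular, the payoffs of $F_k$, $G_k$ and $A_k$ differ by at most $2$. Moreover, with $y(x)=\min\{x_2(P\setminus L_2),\,1-S_1\}$,
\begin{equation}\label{eq:low}
u_1(F_1)-u_1(L_1)\ge y(x)/\delta,\qquad u_2(A_2)-u_2(L_2)\ge y(x)/\delta .
\end{equation}

\subsection{Smoothing}

Let $M_0=3+1/\delta$. Given $\eps>0$, call a price of firm $k$ \emph{regular} if it is at distance more than $\eps$ from the cut points of this firm. A pair $W=(W_1,W_2)$ of functions on $P^2$, constant on products of grid cells and bounded by $M_0$ in absolute value, is an \emph{$\eps$-approximation} of the step game if the following holds. For every $k$ and $p$, there is a probability vector $\mu(p)$ on the blocks of firm $k$ such that
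\begin{equation}\label{eq:approx}
\Big\|W_k(p,\cdot)-\sum_B\mu_B(p)V_k(B,\cdot)\Big\|\le\eps,
\end{equation}
and $\mu(p)$ is concentrated on the block of $p$ whenever $p$ is regular.

\begin{proposition}\label{prop:smooth}
For every $\eps>0$, there are $C^\infty$ functions $U_1,U_2$ satisfying conditions (b) and (c), whose restriction to the grid $P_n$ defines an $\eps$-approximation of the step game for all large $n$.
\end{proposition}

\begin{proof}
Let $\omega$ be a $C^\infty$ probability density supported in $[-1,1]$, with distribution function $\Omega$. For each cut point $a$, let $\psi_a$ be a $C^\infty$ nondecreasing function with $\psi_a(0)=0$, equal to $j_a^-$ on $(-\infty,-1]$ and to $j_a^+$ on $[1,\infty)$. For small $\zeta>0$, define $U_k$ by $U_k(1,q)=0$ and
\[
\frac{\partial U_k}{\partial p}(p,q)=\zeta\,(\beta_k(q)-p)+\sum_a\frac1\zeta\,\omega\Big(\frac{p-a}\zeta\Big)\,\psi_a\Big(\frac{\beta_k(q)-p}\zeta\Big).
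\]
This has the sign of $\beta_k(q)-p$, and its derivative in $q$ is at least $\zeta\beta_k'(q)>0$. Also, $|U_k|\le M_0$.

Suppose that $\beta_k(q)$ is at distance at least $2\zeta$ from every cut point of firm $k$. Then, up to an error of at most $\zeta$,
\[
U_k(p,q)=\sum_a\Omega\Big(\frac{p-a}\zeta\Big)\left(j_a^+\mathbf 1_{\beta_k(q)>a}+j_a^-\mathbf 1_{\beta_k(q)\le a}\right).
\]
If $p$ is not within $\zeta$ of a cut point, the right-hand side is $V_k(p,q)$. Otherwise it is a convex combination of the payoffs of the two adjacent blocks, with weights independent of $q$. Since $\beta_k'$ is bounded away from zero, the excluded values of $q$ have measure $O(\zeta)$. Rounding $p$ and $q$ up to the grid enlarges the exceptional intervals by $O(1/n)$. The left-hand side of (\ref{eq:approx}) is therefore $O(\sqrt{\zeta+1/n})$, uniformly in $p$. It suffices to take $\zeta$ small and $n$ large.
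\end{proof}

\section{Gradient ascent in the step game}\label{sec:step}

In this section, densities are constant on each block, a property preserved by (\ref{eq:update}) in the step game. For a profile $x$, let $x^\circ$ be obtained by removing the mass of each $L_k$ and spreading it uniformly on $P\setminus L_k$. For $\gamma>0$, let $\K(\gamma)$ be the set of profiles, constant on blocks, such that
\[
y(x)\ge\gamma,\qquad S_1(x^\circ)\le f_1-\gamma,\qquad S_2(x^\circ)\ge f_2+\gamma .
\]
When $L_k$ is unused, $S_k=x_k(F_k)+f_kx_k(G_k)$. It thus follows from (\ref{eq:f}) that uniform play belongs to $\K(2\gamma)$ for small $\gamma$. Let
\[
r_k=\frac{|F_k|+f_k|G_k|}{|F_k|+|G_k|}\in(f_k,1)
\]
be the signal of the uniform density on $F_k\cup G_k$. We fix $\gamma>0$, independently of $\delta$, so that uniform play is in $\K(2\gamma)$, $2\gamma<f_k$ and $3\gamma<r_k-f_k$ for $k=1,2$.

A profile is a \emph{$k$-plateau} if $x_k(A_k)=1$, $x_\ell(F_\ell\cup G_\ell)=1$ and $s_k\ge0$. Both firms charge high prices on a $1$-plateau, and lower prices on a $2$-plateau.

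\begin{proposition}\label{prop:cycle}
There is $c_0>0$ such that, for every small enough $\delta$, there is $T>0$ with the following property. For every solution in the step game with steps at most $\delta$ and initial condition in $\K(\gamma)$, there is a date $N$, reached after a duration of at most $T$, such that:

(i) at every date up to $N$, $u_k(L_k)\le\int_Pu_k-1$ for $k=1,2$;

(ii) for $k=1,2$, there is an interval of dates $I_k\subseteq[0,N]$, of duration at least $c_0/\delta$, on which the profile is a $k$-plateau with $s_k\ge\gamma/2$;

(iii) $x^N\in\K(2\gamma)$.
\end{proposition}

Until the end of this section, $\delta$ is small. The positive constants $c$, and those implicit in $O(\cdot)$, depend only on $R$, $\gamma$ and the points of lemma \ref{lm:cuts}. Rates are per unit of duration. To say that a quantity \emph{drains at rate $c$} means that an update of duration $\tau$ takes it from $v$ to at most $(v-c\tau)^+$.

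We begin with the \emph{reduced dynamics}, in which $L_1$ and $L_2$ are deleted. By (\ref{eq:payoffs}), the blocks $F,G,A$ of a firm then earn $-\delta,0,s$, up to a common constant.

\begin{lemma}\label{lm:rules}
Under the reduced dynamics, each firm obeys the following rules.

(R1) An unused block that earns no more than each used block remains unused.

(R2) If $s\ge\gamma/2$, then $x(F)$ and $x(G)$ drain at rate $c$.

(R3) If $s\le-\kappa$, then $x(A)$ drains at rate $c|s|$. If moreover $A$ is still used after the update, the signal of the firm increases.

(R4) If $s\le0$, the signal of the firm decreases at most at rate $O(\delta)$. If $s\le-\delta$ and $A$ is unused, then $A$ remains unused and $x(F)$ drains at rate $c\delta$.

(R5) If $F$ and $G$ are both unused at some date, then after a duration $\tau$, the density on $G$ minus the density on $F$ lies in $[0,R\delta\tau]$.
\end{lemma}

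\begin{proof}
Rule (R1) follows from the lower bound in (\ref{eq:lambda}) with $B=\{x>0\}$. The same bound with $B=F\cup G\cup A$ gives $\lambda\ge c$ if $s\ge\gamma/2$, and $\lambda-s\ge|G|\,|s|$ if $s\le-\delta$. This proves (R2) and the first part of (R3). If $s\le-\kappa$ and $A$ is used after the update, the upper bound in (\ref{eq:lambda}) gives $\lambda\le-|A|\kappa<-\delta$. Then both $F$ and $G$ gain mass, which completes (R3).

If $s\le0$ then $\lambda\le0$, so $G$ loses no mass and the density on $F$ falls by at most $h\delta$. If $A$ is unused, (\ref{eq:lambda}) with $B=F\cup G$ gives $\lambda+\delta\ge|G|\delta$. This proves (R4). Finally, (R5) holds because $v\mapsto v^+$ is nondecreasing and $1$-Lipschitz.
\end{proof}

\begin{lemma}[Exchange of roles]\label{lm:switch}
From any $k$-plateau, the reduced dynamics reaches, within a duration $O(1/\delta)$, an $\ell$-plateau with $s_\ell\ge2\gamma$.
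\end{lemma}

\begin{proof}
As long as the profile is a $k$-plateau, firm $k$ does not move, by (R1). Hence $s_\ell=-\theta_k$, and $x_\ell(F_\ell)$ drains at rate $c\delta$ by (R4). Whenever $A_\ell$ is unused,
\begin{equation}\label{eq:sk}
s_k=(1-f_\ell)\,x_\ell(F_\ell)-\kappa .
\end{equation}
Thus the first date $t_0$ with $s_k\le0$ comes within a duration $O(1/\delta)$. At this date $x_k(A_k)=1$, $A_\ell$ is unused and $x_\ell(F_\ell)=O(\kappa)$.

\emph{Firm $\ell$ empties $F_\ell$ before firm $k$ has moved much.} After $t_0$, and as long as $s_\ell\le-\delta$, the block $A_\ell$ remains unused and $x_\ell(F_\ell)$ keeps draining at rate $c\delta$. By (\ref{eq:sk}), the payoffs of firm $k$ then lie in $[-\kappa,0]$, so its densities change at rate $O(\kappa)$. A duration $O(\kappa/\delta)$ suffices to empty $F_\ell$. During this time $S_k=O(\kappa^2/\delta)=O(\delta^{1/3})$, so the inequality $s_\ell\le-\delta$ does persist. We reach a date $t_1$ at which $x_\ell(G_\ell)=1$ and $A_k$ is still used.

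\emph{Firm $k$ empties $A_k$ while $F_\ell$ remains unused.} Note that
\begin{equation}\label{eq:noF}
x_\ell(F_\ell)=0\ \Longrightarrow\ s_k\le-\kappa .
\end{equation}
Let $t_2\le\infty$ be the first date after $t_1$ at which $A_k$ is unused. Let $t_1\le t<t_2$, and assume that $F_\ell$ is unused at dates $t_1,\dots,t$. By (\ref{eq:noF}) and (R3), $s_\ell$ is nondecreasing over these dates. If $s_\ell\le0$ at date $t$, then $G_\ell$ has been a best reply since $t_1$, so firm $\ell$ is still concentrated on $G_\ell$ at date $t+1$. If $s_\ell>0$ at date $t$, then $F_\ell$ is the worst block, so it is unused at date $t+1$ by (R1). By induction, $F_\ell$ is unused up to and including $t_2$. By (R3), $t_2$ comes within a duration $O(1/\kappa)$ after $t_1$.

The duration between $t_0$ and $t_2$ is $O(\kappa/\delta+1/\kappa)$. By (R5), the densities on $F_k$ and $G_k$ at date $t_2$ differ by $O(\kappa+\delta/\kappa)=O(\delta^{1/3})$. Hence, at this date,
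\[
s_\ell=r_k-f_k+O(\delta^{1/3})\ge3\gamma .
\]

\emph{Firm $\ell$ moves to $A_\ell$.} After $t_2$, and as long as $s_\ell\ge2\gamma$, rule (R2) keeps $F_\ell$ unused. By (\ref{eq:noF}) and (R4), $A_k$ then remains unused and $s_\ell$ decreases at most at rate $O(\delta)$. By (R2), $x_\ell(A_\ell)=1$ after a duration $O(1)$, and at that time we still have $s_\ell\ge2\gamma$.
\end{proof}

Applied to three blocks of equal length, this proof also shows that gradient ascent can cycle forever in game (\ref{eq:small}).

\medskip
\begin{proof}[Proof of proposition \ref{prop:cycle}]
Let $x\in\K(\gamma)$ be the initial condition. We first show that the low blocks are emptied almost at once. By (\ref{eq:low}), the highest payoff of firm $k$ is attained outside $L_k$. Therefore $u_k-\lambda\ge-2$ outside $L_k$, where densities thus decrease at most at rate $2R$. It follows that $y\ge\gamma/2$ for a duration $\gamma/(4R)$. During this time $L_k$ earns at least $c/\delta$ less than every other block, so by (\ref{eq:lambda}) with $B=P$, its mass drains at rate $c/\delta$. Both low blocks are thus unused after a duration $O(\delta)$.

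Outside $L_k$, the increment of the density in one update lies between $h(u_k-\lambda)$ and $h(u_k-\lambda)+2h$. The increments on $F_k$, $G_k$ and $A_k$ therefore agree up to $4h$. Consequently, the profile reached is $x^\circ+O(\delta)$, and it satisfies $s_1\ge3\gamma/4$ and $s_2\le-3\gamma/4$.

Follow the reduced dynamics from this profile. As long as $s_1\ge\gamma/2$ and $s_2\le-\gamma/2$, the signal $S_1$ does not increase, by (R2), and $S_2$ decreases at most at rate $O(\delta)$, by (R4). These two inequalities therefore hold for a duration at least $c/\delta$. By (R2) and (R3), the profile is a $1$-plateau on all of this period, except for an initial duration $O(1)$. This gives $I_1$.

Lemma \ref{lm:switch} then leads to a $2$-plateau with $s_2\ge2\gamma$. By (R1) and (R4), the profile remains a $2$-plateau with $s_2\ge\gamma/2$ for a duration at least $c/\delta$. This gives $I_2$. A second application of lemma \ref{lm:switch} leads, at some date $N$, to a $1$-plateau with $s_1\ge2\gamma$. There $y=1$, $S_1=0$ and $S_2\ge f_2+2\gamma$, which gives (iii). The total duration is $O(1/\delta)$.

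It remains to justify the use of the reduced dynamics. Along this solution, $S_1\le f_1$ until $I_1$ begins. Afterwards, by (R5), the density on $F_1$ is at most the density on $G_1$, so $S_1\le r_1$. Thus $y\ge1-r_1>0$ throughout, and by (\ref{eq:low}), $L_k$ earns at least $c/\delta$ less than every other block. It therefore remains unused under the full dynamics, which coincides with the reduced one. This payoff gap also held during the initial period, and it implies (i).
\end{proof}

\section{Gradient ascent in nearby games}\label{sec:near}

In an approximation of the step game, prices within a block no longer earn exactly the same payoff. Over an infinite horizon, mass could then drift to the best of them. We show that it does not, because every price is dropped at least once in every cycle.

Let $\Lambda=2/\min|B|$, the minimum being over the eight blocks. Since $\Lambda$, $\gamma$ and $c_0$ do not depend on $\delta$, we may now fix $\delta$ so that proposition \ref{prop:cycle} holds and
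\begin{equation}\label{eq:delta}
\frac{\gamma c_0}{8\delta}>3\Lambda+3 .
\end{equation}
This fixes the step game, $M_0$ and $T$.

With section \ref{sec:noise} in mind, we allow for errors $e_k^t$ and $z_k^t$, which are functions constant on grid cells. Given an $\eps$-approximation $W$, consider
\begin{equation}\label{eq:pert}
x_k^{t+1}=\Pi\left(x_k^t+h_k^t(w_k^t+z_k^t)\right),\qquad
w_k^t(p)=\int W_k(p,q)x_\ell^t(q)\,dq+e_k^t(p).
\end{equation}
We assume that there are numbers $M\ge0$ and $\xi>0$, with $(1+M)^2\xi\le\eps$, such that
\begin{equation}\label{eq:errors}
h_k^t\le\xi,\qquad|e_k^t|\le\eps,\qquad|z_k^t|\le M,\qquad\Big|\sum_{s\le r<t}h_k^rz_k^r\Big|\le\xi .
\end{equation}
The last inequality is only required when the duration between $s$ and $t$ is at most $T$.

\begin{proposition}\label{prop:near}
There exist $\rho,\eps>0$ such that, for every $\eps$-approximation, every sequence satisfying (\ref{eq:pert}), (\ref{eq:errors}) and $|x_k^0-1|\le\rho/2$ for $k=1,2$ has the following properties:

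(i) at every date, $x_k^t\le2\Lambda+2$, and $w_k^t(p)\le\int_Pw_k^t-1/2$ for all $p\le\up_k$;

(ii) for $k=1,2$, the profile is infinitely often at distance less than $1/10$ from a $k$-plateau.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants that may depend on $\delta$, but not on $\rho$, $\eps$, $n$, $M$ or $\xi$. We take $\rho\le1$ and $\eps\le\min(\delta,1/2)$. We also take $\eps$ so small that all prices $p\le\up_k$, and at least half of each block, are regular. Fix $0<\alpha\le\min(1/20,\gamma/(32M_0))$ such that every profile which is constant on blocks and within $\alpha$ of $\K(2\gamma)$ belongs to $\K(\gamma)$.

Call a profile \emph{good} if both densities are at most $\Lambda+1$ and it is within $\rho$ of some $\hat x\in\K(\gamma)$. The initial profile is good. Suppose that the profile is good at some date, which we relabel $0$. Let $\hat x^t$ be the solution in the step game starting from $\hat x$, with the same steps. Let $\hat u_k^t$ be its payoffs, and let $N$, $I_1$, $I_2$ be given by proposition \ref{prop:cycle}. We will show that $x^N$ is good. The following estimate is proved in the appendix.

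\begin{lemma}\label{lm:track}
For $0\le t\le N$, $\|x^t-\hat x^t\|^2\le C(\rho^2+\eps)$.
\end{lemma}

Fix $\rho$ so that $\|x^t-\hat x^t\|\le\alpha$ on $[0,N]$ for all small $\eps$. Let $\tilde u_k^t(B)=\int V_k(B,q)x_\ell^t(q)\,dq$. Since $\|x_\ell^t\|\le\Lambda+1$, (\ref{eq:approx}) gives, for all $p$ and $B$,
\begin{equation}\label{eq:close}
\Big|w_k^t(p)-\sum_B\mu_B(p)\tilde u_k^t(B)\Big|\le C\eps,\qquad|\tilde u_k^t(B)-\hat u_k^t(B)|\le M_0\alpha\le\frac\gamma{32}.
\end{equation}

Fix a firm $k$, and omit its index. Let $\nu$ be a probability measure on $P$, and let $p$ be a price used at all dates $r$ with $s<r\le t$, where $0\le s\le t\le N$. In each update between $s$ and $t$, the density changes by exactly $h(w+z-\lambda)$ at $p$, and by at least $h(w+z-\lambda)$ at any other price. Subtracting eliminates $\lambda$, and (\ref{eq:errors}) yields
\begin{equation}\label{eq:compare}
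x^t(p)-\int x^td\nu\ \le\ x^s(p)+\sum_{s\le r<t}h^r\Big(w^r(p)-\int w^rd\nu\Big)+2\xi,
\end{equation}
where we dropped the nonpositive term $-\int x^sd\nu$. We apply this to three measures. Let $\nu_B$ be uniform on the regular prices of block $B$, so that $\int x\,d\nu_B\le\Lambda$ for every density $x$.

\emph{Densities remain bounded.} Take $\nu=\sum_B\mu_B(p)\nu_B$. By (\ref{eq:close}), the sum in (\ref{eq:compare}) is at most $C\eps$. For small $\eps$ we get $x^t(p)\le x^s(p)+\Lambda+1$. Take for $s$ the last date in $[0,t]$ at which $p$ is unused, or $s=0$ if there is none. This shows that $x^t(p)\le2\Lambda+2$ on $[0,N]$. It also shows that $x^N(p)\le\Lambda+1$ if $p$ is unused at some date in $[0,N]$.

\emph{Every price is unused at some date in $[0,N]$.} In the reference solution, $A_k$ earns at least $\gamma/2$ more than every other block on $I_k$. On $I_\ell$, the block $G_k$ is a best reply and earns $\theta_\ell>\gamma$ more than $A_k$. Let $(I,B)=(I_k,A_k)$ if $\mu_{A_k}(p)\le1/2$, and $(I,B)=(I_\ell,G_k)$ otherwise. In both cases, the mixture $\mu(p)$ earns at least $\gamma/4$ less than $B$ on $I$ in the reference solution. By (\ref{eq:close}), for small $\eps$,
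\[
w^r(p)-\int w^rd\nu_B\le-\gamma/8\qquad\mbox{for } r\in I.
\]
If $p$ were used throughout $I$, then (\ref{eq:compare}) with $\nu=\nu_B$ would give $-\Lambda\le2\Lambda+3-\gamma c_0/(8\delta)$, contradicting (\ref{eq:delta}). In particular, $x^N\le\Lambda+1$.

\emph{Densities are again almost constant on blocks.} Let $p$ and $p'$ be regular prices in the same block, and let $s$ be the last date in $[0,N]$ at which $p$ is unused. Take for $\nu$ the point mass at $p'$. Then (\ref{eq:close}) and (\ref{eq:compare}) give $x^N(p)-x^N(p')\le C\eps$, and $p$ and $p'$ may be exchanged. The other prices have measure at most $6\eps$ and density at most $\Lambda+1$. Therefore the profile $x^N$ is within $C\sqrt\eps$ of the profile $\bar x$ obtained by averaging it on each block. This bound does not involve $\rho$.

Averaging is an orthogonal projection that fixes $\hat x^N$. Hence $\|\bar x-\hat x^N\|\le\alpha$, and $\bar x\in\K(\gamma)$ by the choice of $\alpha$. Taking $\eps$ so small that $C\sqrt\eps\le\rho$, we conclude that $x^N$ is good.

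By induction, all dates are covered by such rounds. Each round contains intervals $I_1$ and $I_2$, which gives (ii). The bound on densities in (i) was obtained above. Finally, let $p\le\up_k$. This is a regular price in $L_k$, so (\ref{eq:close}) and proposition \ref{prop:cycle}(i) give $w^t(p)-\int_Pw^t\le-1+\gamma/16+C\eps\le-1/2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
Let $\rho$ and $\eps$ be given by proposition \ref{prop:near}, let $U_1,U_2$ and $n_0$ be given by proposition \ref{prop:smooth}, and let $\bar h=\eps$. Define
\begin{equation}\label{eq:profit}
\pi_k(p,q)=\exp(Kq)+U_k(p,q).
\end{equation}
Conditions (b) and (c) are inherited from $U_k$. For large $K$ we have $\pi_k>0$, $\pi_k>p\,\partial\pi_k/\partial p$ and $\partial\pi_k/\partial q>0$, which is condition (a). The term $\exp(Kq)$ does not depend on the firm's own price, so it does not affect gradient ascent. Thus (\ref{eq:oga}) is the case $e=z=0$ of (\ref{eq:pert}), with $M=0$ and $\xi=\eps$.

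Let $p\le\up_k$. By proposition \ref{prop:near}(i) and (\ref{eq:lambda}) with $B=P$,
\begin{equation}\label{eq:drain}
x_k^{t+1}(p)\le\left(x_k^t(p)-h_k^t/2\right)^+ ,
\end{equation}
which proves (i). Point (ii) follows from proposition \ref{prop:near}(ii), with the price $a_3$ for firm 1 and $b_2$ for firm 2. Finally, if $q>\up_\ell$ then
\[
\frac{\pi_k(p,q)}{\pi_k(p_k^*,p_\ell^*)}\ge\frac{\exp(K\up_\ell)-M_0}{\exp(Kp_\ell^*)+M_0}.
\]
Since $\up_\ell>p_\ell^*$, this exceeds $J$ for large $K$, which proves (iii).
\end{proof}

\section{Robustness to errors in the gradient}\label{sec:noise}

A firm rarely knows its expected profits exactly. Fix the duopoly just constructed and a grid with $n\ge n_0$, and start from uniform play. Suppose that in (\ref{eq:oga}) the vector $\pi_k(\cdot,\sigma_\ell^t)$ is replaced, up to an additive constant, by $\pi_k(\cdot,\sigma_\ell^t)+e_k^t+z_k^t$, with $|e_k^t|\le\eps$.

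\begin{proposition}\label{prop:noise}
(i) If $z=0$ and the steps are at most $\bar h$, all conclusions of theorem \ref{th:main} hold.

(ii) Let the $z_k^t$ be martingale differences bounded by a given $M>0$, and let $\eta_k^t=\eta_k/\sqrt{t+1}$. With probability tending to $1$ as $\eta_1,\eta_2\to0$, point (ii) of theorem \ref{th:main} holds and $\sigma_k^t(p)\to0$ for $k=1,2$ and all $p\le\up_k$.
\end{proposition}

\begin{proof}
For (i), the proof of theorem \ref{th:main} applies unchanged. For (ii), we use a standard argument of stochastic approximation (see Bena\"im, 1999). Let $h=n\max(\eta_1,\eta_2)$. Let $Z_s$ be the maximum of $|\sum_{s\le r<t}h_k^rz_k^r(p)|$ over firms, prices, and dates $t$ within duration $T$ of $s$. Over such a window, $\sum_r(h_k^r)^2\le RTh/\sqrt{s+1}$. The maximal form of the Azuma--Hoeffding inequality gives, for every $v>0$,
\[
\sum_{s\ge0}\Pr(Z_s>v)\le4n\sum_{s\ge0}\exp\Big(-\frac{v^2\sqrt{s+1}}{2M^2RTh}\Big).
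\]
This sum is finite, so $Z_s\to0$ almost surely. It also tends to $0$ with $h$. Hence (\ref{eq:errors}) holds, for $\xi=\eps/(1+M)^2$, with probability tending to $1$.

On this event proposition \ref{prop:near} applies. For $p\le\up_k$, inequality (\ref{eq:drain}) holds with the additional term $h_k^t(z_k^t(p)-\int_Pz_k^t)$ inside the positive part. For large $t$, choose $s$ so that the duration between $s$ and $t$ lies in $[T/2,T]$, and iterate from $s$ to $t$:
\[
x_k^t(p)\le\left(2\Lambda+2-T/4\right)^++2\sup_{r\ge s}Z_r .
\]
The first term is zero, by $T\ge c_0/\delta$ and (\ref{eq:delta}). The second tends to $0$.
\end{proof}

Point (i) covers all bimatrix games close to the grid game, so the phenomenon occurs on an open set of games. It also covers optimistic gradient ascent with small steps. That rule adds to the current gradient its difference with the previous one. Up to a constant, this difference is at most $3M_0^2$ times the largest step.

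Point (ii) covers firms that observe only the price $q^t$ drawn by their rival, and use $\pi_k(\cdot,q^t)$ as gradient. It also covers firms that observe only their own profit. Such a firm explores uniformly with a fixed probability $\chi\le\eps/(2M_0)$, and credits the price it has drawn with its profit divided by the probability of drawing it. This estimate is bounded, and its bias is at most $2M_0\chi$ up to a constant. In the limit, low prices are then charged only through exploration.

\section{Discussion}\label{sec:disc}

Strict supermodularity, single-peaked profits and contracting best replies are enough to bring fictitious play or multiplicative weights to competitive prices. They give no such guarantee for gradient ascent. The reason is that the projection forgets how two prices compare once both are unused, so that a small mistake is repeated in every cycle. With steps of order $1/\sqrt t$, our firms nonetheless have no regret, and enjoy the stronger guarantees of Ahunbay and Bichler (2025) and Cai et al.\ (2025). These guarantees therefore cannot rule out supra-competitive prices in this class of markets.

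The result has three limitations. First, the best replies are arbitrary, but the profits are constructed. They differ between the firms, and they are single-peaked without being concave. Since $K$ is large in (\ref{eq:profit}), the gains from a deviation are also small relative to the level of profits.

Second, we require small steps and an initial condition near uniform play. Other initial conditions may lead to a pure equilibrium of the grid game, which is always a rest point.

Third, the firms collude only in the sense that prices and profits stay above their competitive levels. No threat or punishment is involved.

We do not know whether the same can happen with identical firms, with profits that are concave in own price, or with logit demand.

\appendix
\section{Proof of lemma \ref{lm:track}}

Let $\Delta^t=x^t-\hat x^t$. For each price $p$,
\[
(w_k^t-\hat u_k^t)(p)=\int W_k(p,q)\Delta_\ell^t(q)\,dq+\int(W_k-V_k)(p,q)\,\hat x_\ell^t(q)\,dq+e_k^t(p).
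\]
In absolute value, the first term is at most $M_0\|\Delta_\ell^t\|$. The second is at most $\Lambda\eps$ for regular $p$, and at most $2M_0$ on the remaining set, which has measure at most $6\eps$. Hence
\[
\|w_k^t-\hat u_k^t\|\le M_0\|\Delta^t\|+C\sqrt\eps .
\]
Let $D=2M_0+1+M$, which bounds $|w_k^t|+|\hat u_k^t|+|z_k^t|$. Since $\Pi$ is nonexpansive,
\begin{equation}\label{eq:onestep}
\|\Delta_k^{t+1}\|^2\le\|\Delta_k^t\|^2+Ch_k^t\left(\|\Delta^t\|^2+\eps\right)+2h_k^t\langle\Delta_k^t,z_k^t\rangle+(h_k^tD)^2 .
\end{equation}
Summed over any dates in $[0,N)$, the last terms contribute at most $\xi RTD^2\le C\eps$.

Since $\Pi$ fixes densities, we also have $\|\Delta_k^{r+1}-\Delta_k^r\|\le h_k^rD$, hence $\|\Delta_k^t\|\le1+RTD$. Let $E^t=\sum_{r<t}h_k^rz_k^r$, so that $\|E^t\|\le\xi$ for $t\le N$. Summation by parts gives
\begin{align*}
\sum_{r<t}h_k^r\langle\Delta_k^r,z_k^r\rangle&=\langle\Delta_k^t,E^t\rangle-\sum_{r<t}\langle\Delta_k^{r+1}-\Delta_k^r,E^{r+1}\rangle\\
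&\le\xi(1+2RTD)\le C\eps .
\end{align*}
Summing (\ref{eq:onestep}) over dates and firms, we obtain
\[
\|\Delta^t\|^2\le\rho^2+C\eps+C\sum_{r<t}\min(h_1^r,h_2^r)\,\|\Delta^r\|^2 .
\]
The discrete Gronwall inequality yields $\|\Delta^t\|^2\le(\rho^2+C\eps)\exp(CT)$, as required.\ \rule{0.5em}{0.5em}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahunbay, M.\c{S}., and M. Bichler (2025). Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466.

Ahunbay, M.\c{S}., W. Zheng and T. Lin (2026). Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108.

Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es} XXXIII, 1--68.

Berger, U., and J. Hofbauer (2006). Irrational behavior in the Brown--von Neumann--Nash dynamics. \emph{Games and Economic Behavior} 56, 1--6.

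Bichler, M., J. Durmann and M. Oberlechner (2024). Online optimization algorithms in repeated price competition: equilibrium learning and algorithmic collusion. arXiv:2412.15707.

Cai, Y., C. Daskalakis, H. Luo, C.-Y. Wei and W. Zheng (2025). Proximal regret and proximal correlated equilibria: a new tractable solution concept for online learning and games. arXiv:2511.01852.

Calvano, E., G. Calzolari, V. Denicol\`o and S. Pastorello (2020). Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110, 3267--3297.

Hofbauer, J., and W.H. Sandholm (2011). Survival of dominated strategies under evolutionary dynamics. \emph{Theoretical Economics} 6, 341--377.

Milgrom, P., and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1255--1277.

Nadav, U., and G. Piliouras (2010). No regret learning in oligopolies: Cournot vs.\ Bertrand. \emph{Symposium on Algorithmic Game Theory}.

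Nisan, N., and E. Zerah (2026). Domination-avoiding learning agents cannot collude. arXiv:2606.01275.

Sandholm, W.H., E. Dokumac\i\ and R. Lahkar (2008). The projection dynamic and the replicator dynamic. \emph{Games and Economic Behavior} 64, 666--683.

Sela, A. (1992). \emph{Learning processes in game theory}. M.Sc.\ thesis, Technion.

Viossat, Y. (2008). Evolutionary dynamics may eliminate all strategies used in correlated equilibrium. \emph{Mathematical Social Sciences} 56, 27--43.

Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{International Conference on Machine Learning}.
\par\endgroup

\end{document}
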